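\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}\newcommand{\T}{\mathcal T}\newcommand{\A}{\mathcal A}
\newcommand{\CP}{\mathcal P}\newcommand{\CS}{\mathcal S}\newcommand{\CG}{\mathcal G}
\newcommand{\Ob}{\mathbb A}\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\cm}[2]{(#1\downarrow #2)}
\DeclareMathOperator{\PSh}{PSh}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Geom}{Geom}
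\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Topos}{Topos}
\DeclareMathOperator{\LDesc}{LDesc}\DeclareMathOperator*{\colim}{colim}

\title{Filtered colimits govern base change\\ for comma squares of higher toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon\X\to\Z$ be a geometric morphism of $\infty$-toposes whose direct image preserves filtered colimits. For every $g\colon\Y\to\Z$, the comma square of $f$ and $g$ satisfies the Beck--Chevalley condition, and its projection to $\Y$ is proper. This characterizes such $f$, and it holds in each truncation degree, with no assumption of coherence or boundedness. We deduce the analogue for higher toposes of Pitts's conjecture on lax descent.

The same method shows that the double exponential of the object classifier exists for every topos.
\end{abstract}

\section{Introduction}

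The stalk of a direct image $f_*F$ at a point $y$ usually records more than the sections of $F$ over the fibre. Two open inclusions show how. For the inclusion of the open point of the Sierpi\'nski space, the fibre over the closed point is empty, but the stalk of $f_*F$ there is $F$ itself. For $(0,1]\to[0,1]$, the fibre over $0$ is again empty, and the stalk consists of germs. In the first case we can repair matters by enlarging the fibre to the comma object, whose points are the $x$ equipped with a specialization $y\to f(x)$. In the second case the comma object is still empty. The difference is that $f_*$ preserves filtered colimits in the first case only.

In general, geometric morphisms $f$ and $g$ have a comma square, or oriented fibre product, and the square has a base change transformation:
\begin{equation}\label{eq:comma}
\begin{tikzcd}
\cm gf \ar[r,"p"] \ar[d,"q"'] & \X \ar[d,"f"]\\
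\Y \ar[r,"g"'] \ar[ur,Rightarrow,shorten=12pt] & \Z
\end{tikzcd}
\qquad\qquad g^*f_*\longrightarrow q_*p^* .
\end{equation}
For ordinary toposes, Moerdijk and Vermeulen~\cite{MV1,MV2} showed that this transformation is invertible when $f_*$ preserves filtered colimits. They used that to prove Pitts's conjecture on lax descent, which Zawadowski~\cite{Zaw} had established for pretoposes.

In higher dimensions only special cases have been available. Gabber's theorem \cite[2.4]{Ill} treats abelian cohomology under coherence hypotheses. Barwick, Glasman and Haine~\cite[\S7]{BGH} treat truncated sheaves of spaces, when all three toposes are bounded and coherent and both morphisms are coherent. Martini and Wolf~\cite{MW} prove that $f$ is proper iff $f_*$ preserves the filtered colimits \emph{internal to} $\Z$. That settles \eqref{eq:comma} when $\Z$ is the point, but over a general $\Z$ their hypothesis excludes even our first example. To our knowledge the general case has remained open, although we have not seen it printed as a conjecture.

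We settle it by a method resembling that of Hazratpour and Vickers~\cite{HV}. They build comma objects on \emph{presentations}, where these are explicit, and carry the Chevalley criterion for fibrations from there to the classifying toposes. We take small categories with finite limits as the presentations, and what we carry across is a direct image functor. This reduces \eqref{eq:comma} to the case $f=\id$, which is an instance of the Chevalley adjunction. The main result, Theorem~\ref{thm:main}, says that
\begin{center}
$f_*$ preserves filtered colimits if and only if,\\
for every $g$, the square \eqref{eq:comma} satisfies base change and $q$ is proper.
\end{center}
Lax descent follows in Theorem~\ref{thm:descent}.

A second device of \cite[\S5]{HV} treats a non-invertible 2-cell as a map out of a cocomma topos. With it we also extend to toposes the theorem of Vickers and Townsend~\cite{VT} that the double exponential of the Sierpi\'nski locale always exists (Theorem~\ref{thm:double}). We know of no earlier proof of that extension, even for ordinary toposes.

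Throughout, \emph{``category'' means $\infty$-category, ``topos'' means $\infty$-topos in the sense of \cite{HTT}, and $0\le n\le\infty$.}

\section{Overview}

In \S\ref{sec:back} we fix the definitions and recall how toposes are presented.

In \S\ref{sec:sheaf} we prove that a functor between presentable categories which preserves filtered colimits is compatible with sheafification. No exactness is required, either of the functor or of the categories.

In \S\ref{sec:pres} we present the comma topos as the presheaves satisfying three separate conditions, and describe the reflector for each. The three can then be treated one at a time.

In \S\ref{sec:chev} we recall the Chevalley criterion, and use it to compare comma squares with pullback squares.

These ingredients are combined in \S\ref{sec:main}. The double exponential is constructed in \S\ref{sec:double}, which depends only on \S\ref{sec:back} and \S\ref{sec:sheaf}.

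\section{Background: toposes and their presentations}\label{sec:back}

We write $\CS$ for the category of spaces, and $\X_{\le n}$ for the $n$-truncated objects of a topos $\X$, with $\X_{\le\infty}=\X$. This is a presentable category, closed in $\X$ under limits and filtered colimits. A functor is \emph{finitary} if it preserves filtered colimits, and \emph{lex} if it preserves finite limits.

A 2-cell $u\Rightarrow v$ between geometric morphisms is a natural transformation $u^*\to v^*$. The comma topos in \eqref{eq:comma} is characterized by the property that $\Geom(\E,\cm gf)$ is naturally equivalent to the category of triples
\[
(x\colon\E\to\X,\quad y\colon\E\to\Y,\quad gy\Rightarrow fx).
\]
The transformation in \eqref{eq:comma} is the mate of the universal 2-cell. A square, comma or otherwise, \emph{satisfies base change in degree $n$} if its mate is invertible on $n$-truncated objects.

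For $U\in\Z$ we write $f_U\colon\X/f^*U\to\Z/U$ for the restriction of $f$.

\begin{defn}
Let $f\colon\X\to\Z$ be a geometric morphism.
\begin{enumerate}[label=(\roman*)]
\item $f$ is \textbf{$n$-finitary} if every $f_{U*}$ is finitary on $n$-truncated objects.
\item $f$ is \textbf{$n$-proper} if, for all $\Y'\to\Y\to\Z$, the square formed by the pullbacks of $f$ to $\Y'$ and $\Y$ satisfies base change in degree $n$.
\end{enumerate}
\end{defn}

For $n=\infty$, (ii) is Lurie's definition of proper~\cite[7.3.1.4]{HTT}.

\begin{rem}\label{rem:fin}
\begin{enumerate}[label=(\roman*)]
\item We have $f_{U*}G=U\times_{f_*f^*U}f_*G$. So $f$ is $\infty$-finitary iff $f_*$ is finitary, and then it is $n$-finitary for every $n$.
\item Direct images and colimits commute with restriction to slices, and restriction to a cover is conservative. It therefore suffices to check the definition for a class of objects $U$ by which every object can be covered. If $\Z$ is 1-localic we may use the $0$-truncated objects, and the formula in (i) reduces the check to $U=1$. For $n=0$ we recover the \emph{relatively tidy} morphisms of \cite{MV2}.
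\item The $n$-finitary morphisms are closed under composition.
\item Every $n$-proper morphism is $n$-finitary, by the argument of \cite[7.3.1.5]{HTT}. For filtered $I$, take $\Y=\Fun(I,\Z/U)$, and let $\Y'=\Z/U\to\Y$ have inverse image $\colim_I$. Base change for this square says that $f_{U*}$ preserves $I$-indexed colimits.
\end{enumerate}
\end{rem}

A \emph{presentation} of $\X$ is a small full subcategory $B$, closed under finite limits, such that the restricted Yoneda functor exhibits $\X$ as an accessible lex localization of $\PSh(B)$. Presentations exist, and can be chosen to contain any given set of objects \cite[6.1.5.3]{HTT}. We call the objects of $\X$ \emph{sheaves}, and the maps inverted by the reflector \emph{local equivalences}. For $A\in B$, the slice $B/A$ presents $\X/A$, and a map over $A$ is a local equivalence iff its underlying map is.

If $B$ is any small category with finite limits, then $\Geom(\E,\PSh(B))\simeq\Lex(B,\E)$ \cite[6.1.5.2]{HTT}. When $B$ presents $\X$, a lex functor corresponds to a morphism into $\X$ iff its cocontinuous extension inverts the local equivalences.

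Let $D$ present $\Y$, and let $\A$ be presentable. A functor $F\colon D^\op\to\A$ is a \emph{sheaf} if $\Map(A,F-)$ is a sheaf for every $A\in\A$. It suffices to test objects $A$ that generate under colimits. The sheaves form an accessible reflective subcategory $\Sh(D;\A)$ of $\Fun(D^\op,\A)$, and we again speak of local equivalences. This category is the tensor product $\A\otimes\Y$, and for a topos $\X$ the category $\X\otimes\Y$ is the product topos \cite[4.8.1.17, 4.8.1.19]{HA}.

\section{Finitary functors and sheafification}\label{sec:sheaf}

We begin with the familiar construction of a joint reflector by transfinite iteration (compare \cite{Kel}).

\begin{lem}\label{lem:alt}
Let $\CP_1,\dots,\CP_m$ be accessible reflective subcategories of a presentable category $\CP$, with reflectors $L_1,\dots,L_m$. Let $L$ be the reflector onto their intersection.
\begin{enumerate}[label=(\roman*)]
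\item If a finitary functor $\Psi$ on $\CP$ inverts $F\to L_m\cdots L_1F$ for every $F$, then it inverts every map that $L$ inverts.
\item If $\CP$ is a topos and each $L_i$ is lex, then $L$ is lex.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a regular $\lambda$ such that every $\CP_i$ is closed under $\lambda$-filtered colimits. Put $F_0=F$ and $F_{\xi+1}=L_m\cdots L_1F_\xi$, and take colimits at limit ordinals. For each $i$, the chain is interleaved with a chain in $\CP_i$, so $F_\lambda\in\CP_i$. Every step is inverted by $L$. Hence $F\to F_\lambda$ is the reflection.

By induction $\Psi$ inverts each $F\to F_\xi$, and (i) follows by two-out-of-three. For (ii), filtered colimits of lex functors into a topos are lex.
\end{proof}

The next result is a categorical counterpart of the coverage theorem for directed complete posets used in \cite{VT}.

\begin{prop}\label{prop:sheaf}
Let $D$ present a topos $\Y$, and let $\Phi\colon\A\to\A'$ be a finitary functor between presentable categories. Then composition with $\Phi$ takes local equivalences in $\Fun(D^\op,\A)$ to local equivalences in $\Fun(D^\op,\A')$.
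\end{prop}

\begin{proof}
First suppose that $\A=\Ind(C)$, where $C$ is small with finite colimits. Then
\[
\Fun(D^\op,\A)\simeq\Lex(C^\op,\PSh(D)),\qquad \Sh(D;\A)\simeq\Lex(C^\op,\Y).
\]
The reflector onto $\Y$ is lex, so sheafification is composition with it. Thus if $F\to F'$ is a local equivalence, so is $\Map(c,F-)\to\Map(c,F'-)$ for every $c\in C$. Since $\Phi$ is left Kan extended from $C$,
\begin{equation}\label{eq:coend}
\Phi F\simeq\int^{c\in C}\Map(c,F-)\otimes\Phi(c).
\end{equation}
For $A'\in\A'$, the functor $-\otimes A'\colon\PSh(D)\to\Fun(D^\op,\A')$ preserves local equivalences, because its right adjoint preserves sheaves. Local equivalences are closed under colimits, and this proves the first case.

In general, choose $\kappa$ such that $\A$ is $\kappa$-compactly generated, and let $C$ consist of the $\kappa$-compact objects. The finitary extension $k\colon\Ind(C)\to\A$ of the inclusion has a fully faithful accessible right adjoint $r$, the restricted Yoneda functor. In $\CP=\Fun(D^\op,\Ind(C))$, let $\CP_1$ consist of the functors with values in $r\A$, and $\CP_2$ of the sheaves. Then $r$ identifies $\CP_1\cap\CP_2$ with $\Sh(D;\A)$.

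Let $\Psi\colon\CP\to\Sh(D;\A')$ be composition with $\Phi k$, followed by sheafification. It is finitary. It inverts $F\to L_1F$ because $k$ does. It inverts $F\to L_2F$ by the first case, applied to $\Phi k$. By Lemma~\ref{lem:alt} it inverts the reflection of $rG$ into $\CP_1\cap\CP_2$, for every $G\colon D^\op\to\A$. That reflection is $r$ applied to the sheafification map of $G$. Since $kr\simeq\id$, the result follows.
\end{proof}

We shall also need to know when a reflector can be computed fibre by fibre.

\begin{lem}\label{lem:fibre}
Let $K\to J$ be a cartesian fibration of small categories. Suppose each $\PSh(K_j)$ has an accessible reflective subcategory of local objects, and that restriction along each transition functor $u^*\colon K_j\to K_{j'}$ preserves local objects. Then the presheaves on $K$ that are local on every fibre form an accessible reflective subcategory, and its reflector commutes with restriction to fibres.

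In particular, a map is inverted by the reflector iff it is a local equivalence on every fibre, and the reflector is lex if those of the fibres are.
\end{lem}

\begin{proof}
Write $e_j\colon K_j\to K$ for the inclusion. The presheaves in question are those local for the maps $e_{j!}\sigma$, where $\sigma$ runs over generating local equivalences of $\PSh(K_j)$. For representable $G$, and hence for all $G$, we have
\[
e_{j'}^*e_{j!}G\simeq\colim_{u\in\Map(j',j)}(u^*)_!G .
\]
Each $(u^*)_!$ preserves local equivalences, since its right adjoint preserves local objects. So the cocontinuous functor $e_{j'}^*$ preserves local equivalences. It also preserves local objects, and therefore commutes with the reflectors. The last assertions follow because the $e_j^*$ preserve limits and are jointly conservative.
\end{proof}

\section{A presentation of the comma topos}\label{sec:pres}

Fix $f\colon\X\to\Z$ and $g\colon\Y\to\Z$. Choose presentations $B$, $C$, $D$ of $\X$, $\Z$, $\Y$ respectively, with $f^*C\subseteq B$ and $g^*C\subseteq D$. The following category underlies the usual site for oriented products~\cite{Ill}. Since our localizations need not come from Grothendieck topologies, we prove what we need about it.

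\begin{cons}
Let $K$ be the category whose objects $(A,U,W)$ consist of $A\in B$, $U\in C$ and $W\in D$, together with maps $A\to f^*U$ and $W\to g^*U$. It has finite limits, computed componentwise. The projections to $B$, $D$ and $C$ have right adjoints
\[
p_0A=(A,1,1),\qquad q_0W=(1,1,W),\qquad r_0U=(f^*U,U,g^*U).
\]
The maps $U\to1$ give transformations $\alpha_0\colon r_0\to p_0f^*$ and $\beta_0\colon r_0\to q_0g^*$.
\end{cons}

\begin{lem}\label{lem:lex}
For a topos $\E$, restriction identifies $\Lex(K,\E)$ with the category of quintuples $(x,y,z,\alpha,\beta)$. Here $x\colon B\to\E$, $y\colon D\to\E$ and $z\colon C\to\E$ are lex, $\alpha\colon z\to xf^*$, and $\beta\colon z\to yg^*$.
\end{lem}

\begin{proof}
To a quintuple assign the functor
\begin{equation}\label{eq:H}
H(A,U,W)=xA\times_{xf^*U}zU\times_{yg^*U}yW .
\end{equation}
It is lex, being a finite limit of lex functors. Restricting it along $p_0,q_0,r_0,\alpha_0,\beta_0$ gives back the quintuple, naturally. In the other direction, inspection of components shows that
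\[
(A,U,W)\simeq p_0A\times_{p_0f^*U}r_0U\times_{q_0g^*U}q_0W
\]
naturally in $K$. So every lex functor is naturally recovered from its restrictions by \eqref{eq:H}.
\end{proof}

For a map $W\to g^*U$, let $N(U,W)$ be the category of maps $V\to U$ in $C$ equipped with a lift $W\to g^*V$. It has finite limits, so it is cofiltered. For $t=(A,U,W)$ and $V\in N(U,W)$, put
\[
t_V=(A\times_{f^*U}f^*V,\ V,\ W).
\]
There is a canonical map $t_V\to t$.

\begin{defn}
We define three full subcategories of $\PSh(K)$.
\begin{enumerate}[label=(\alph*)]
\item $F\in\CP_a$ if each $F(-,U,W)$ is a sheaf on $B/f^*U$.
\item $F\in\CP_b$ if each $F(A,U,-)$ is a sheaf on $D/g^*U$.
\item $F\in\CP_c$ if $F$ inverts every map $t_V\to t$.
\end{enumerate}
Their reflectors are $L_a$, $L_b$ and $L_c$. The reflector onto $\CP_a\cap\CP_b$ is $L_{ab}$, and that onto the intersection of all three is $L$.
\end{defn}

\begin{prop}\label{prop:pres}
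All these reflectors are lex, and they have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each fixed $(U,W)$, $L_a$ is sheafification on $B/f^*U$.
\item For each fixed $U$, $L_{ab}$ acts on objects of $\CP_a$ as sheafification of functors $(D/g^*U)^\op\to\X/f^*U$.
\item The canonical map $\colim_{V\in N(U,W)^\op}F(t_V)\to(L_cF)(t)$ is an equivalence.
\item $\CP_a\cap\CP_b\cap\CP_c$ is the comma topos $\cm gf$, with $p$ and $q$ induced by $p_0$ and $q_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The three projections of $K$ that retain respectively $(U,W)$, $(A,U)$ and $U$ are cartesian fibrations. Their fibres are $B/f^*U$, $D/g^*U$ and $B/f^*U\times D/g^*U$. The transition functors are given by pullback, and restriction along a pullback functor is a direct image, so it preserves sheaves. Lemma~\ref{lem:fibre} now gives (i) and (ii), and shows that $L_a$ and $L_b$ are lex.

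Let $h\colon\E\to\PSh(K)$ correspond to $H$ as in \eqref{eq:H}. We determine when $h^*$ inverts the maps that define each of our subcategories.

For (a), consider $h^*$ composed with left Kan extension from the fibre over $(U,W)$. This is the functor
\[
G\longmapsto x_!G\times_{xf^*U}H(f^*U,U,W)
\]
on $\PSh(B/f^*U)$, since both are cocontinuous and they agree on representables. If $x_!$ inverts local equivalences, then so do all these functors. The converse is the case $U=W=1$. Thus $h$ factors through $\CP_a$ iff $x$ defines a morphism $\E\to\X$. By symmetry, $h$ factors through $\CP_b$ iff $y$ defines a morphism $\E\to\Y$.

For (c), if $\beta$ is invertible then $H(A,U,W)\simeq xA\times_{xf^*U}yW$, so $H$ inverts every $t_V\to t$. Conversely, $\beta_{0,V}$ is the map $t_V\to t$ for $t=(1,1,g^*V)$. Thus $H$ inverts all these maps iff $\beta$ is invertible.

To prove (iii), put $M_t(F)=\colim_VF(t_V)$. This functor is cocontinuous and lex, so it is a point of $\PSh(K)$. Its transformation $\beta$ has component at $V_0$
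\[
\colim_{V\in N(U,W)^\op}\Map(V,V_0)\longrightarrow\Map(W,g^*V_0).
\]
For $U=1$ this is an equivalence, because it expresses $\Map(W,g^*-)$ as the colimit of corepresentables over its category of elements. The general case follows because $N(U,W)\to N(1,W)$ is the projection from a slice, has a right adjoint, and is therefore coinitial.

By the criterion for (c), $M_t$ inverts the maps that define $\CP_c$, and hence every map that $L_c$ inverts. So $M_t(F)\simeq M_t(L_cF)\simeq(L_cF)(t)$. This proves (iii), and shows that $L_c$ is lex. Then $L_{ab}$ and $L$ are lex by Lemma~\ref{lem:alt}.

Finally, a morphism into the triple intersection amounts to $x\colon\E\to\X$, $y\colon\E\to\Y$ and a transformation $\alpha\beta^{-1}\colon y^*g^*\to x^*f^*$ on $C$. A transformation between cocontinuous functors on $\Z$ is determined by its restriction to $C$, and every transformation on $C$ extends. This proves (iv).
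\end{proof}

\section{The Chevalley criterion}\label{sec:chev}

Write $f_\Y\colon\X\times_\Z\Y\to\Y$ and $g_\X\colon\X\times_\Z\Y\to\X$ for the pullbacks of $f$ and $g$. Let $i\colon\X\times_\Z\Y\to\cm gf$ be the comparison morphism.

\begin{defn}
The morphism $f$ is a \textbf{fibration} if $i\colon\X\to\cm{\id}f$ has a right adjoint over $\Z$, with invertible unit. The morphism $g$ is an \textbf{opfibration} if $i\colon\Y\to\cm g\id$ has a left adjoint over $\Z$, with invertible counit.
\end{defn}

This is one of the equivalent forms of the Chevalley criterion; see \cite{Str} and \cite[\S5.2]{RV} for its relation to the form used in \cite{HV}. It asks for a lift of the generic 2-cell only, and all other lifts are obtained by pullback. Indeed,
\[
\cm gf\simeq\cm\id f\times_\Z\Y\simeq\X\times_\Z\cm g\id .
\]
So if $f$ is a fibration, then for every $g$ the morphism $i$ has a right adjoint $\rho$ over $\Y$. If $g$ is an opfibration, then for every $f$ it has a left adjoint $\ell$ over $\X$.

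We use three standard facts, which follow from the universal property of comma objects \cite{Str,RV}. Identities are both fibrations and opfibrations. Fibrations are stable under pullback. The projection $q\colon\cm gf\to\Y$ is always a fibration: the lift of $(x,y,gy\Rightarrow fx)$ along $y'\Rightarrow y$ is obtained by composing 2-cells.

\begin{lem}\label{lem:chev}
\begin{enumerate}[label=(\roman*)]
\item If $f$ is a fibration, then $q_*\to q_*i_*i^*=f_{\Y*}i^*$ is invertible, and $f_{\Y*}\simeq q_*\rho^*$.
\item If $g$ is an opfibration, then $i_*\simeq\ell^*$, and $p^*\to i_*i^*p^*$ is invertible.
\end{enumerate}
In either case the comma square satisfies base change in degree $n$ iff the pullback square does.
\end{lem}

\begin{proof}
(i) The adjunction $i\dashv\rho$ gives $\rho^*\dashv i^*$. It lies over $\Y$, so its counit is invertible at every $q^*W$. Hence $\Map(q^*W,G)\to\Map(i^*q^*W,i^*G)$ is an equivalence, which is the first claim. The second follows from $i^*\rho^*\simeq\id$.

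(ii) The adjunction $\ell\dashv i$ gives $i^*\dashv\ell^*$. It lies over $\X$, so its unit is invertible at every $p^*F$.

The pullback square is the comma square whiskered with $i$. Its mate is therefore the composite
\[
g^*f_*\to q_*p^*\to q_*i_*i^*p^*=f_{\Y*}g_\X^* ,
\]
and the second map is invertible in both cases.
\end{proof}

\section{Main results}\label{sec:main}

We now apply \S\ref{sec:pres} twice: to $(f,g)$, and to $(\id_\Z,g)$ with $C$ in place of $B$. Primes will denote the ingredients of the second application, so that $\cm g\id$ has projections $p'$ and $q'$.

The lex functor $K'\to K$, $(U',U,W)\mapsto(f^*U',U,W)$, induces a restriction functor
\[
R\colon\PSh(K)\to\PSh(K').
\]
It preserves each of the conditions (a), (b), (c). On $\CP_a$ it acts over each $(U,W)$ as $f_{U*}$. By Lemma~\ref{lem:lex}, on $\cm gf$ it is the direct image of the canonical morphism
\[
f'\colon\cm gf\to\cm g\id,\qquad p'f'=fp,\quad q'f'=q .
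\]

\begin{lem}\label{lem:key}
Suppose $f$ is $n$-finitary, and $F\in\CP_a$ is $n$-truncated. Then the canonical map $L'RF\to RLF=f'_*LF$ is an equivalence.
\end{lem}

\begin{proof}
All our reflectors are lex, so they restrict to $n$-truncated presheaves. Define $\Psi=L'RL_a$ on $\PSh(K)_{\le n}$. By Proposition~\ref{prop:pres}(i), filtered colimits in $\CP_a$ are computed in the toposes $\X/f^*U$, one fibre at a time, and likewise for $\CP'_a$. So $R\colon(\CP_a)_{\le n}\to(\CP'_a)_{\le n}$ is finitary, and hence so is $\Psi$.

Clearly $\Psi$ inverts $G\to L_aG$. We check two more kinds of map.

\emph{$\Psi$ inverts $G\to L_cG$ for $G\in\CP_a$.} We must show that $L'$ inverts the composite
\[
RG\to RL_cG\to RL_aL_cG .
\]
The functor $K'\to K$ commutes with the operation $t\mapsto t_V$. By Proposition~\ref{prop:pres}(iii), the first map is therefore inverted by $L'_c$.

For the second map, fix $(U,W)$. For $V\in N(U,W)$, let $G_V\in(\X/f^*U)_{\le n}$ be the direct image of the sheaf $G(-,V,W)$ along $\X/f^*V\to\X/f^*U$. By Proposition~\ref{prop:pres}(iii), $(L_cG)(-,U,W)$ is the filtered colimit of the $G_V$ as presheaves. By (i) of the same proposition, $(L_aL_cG)(-,U,W)$ is their colimit as sheaves. After sheafification on $C/U$, the second map thus becomes
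\[
\colim_Vf_{U*}G_V\longrightarrow f_{U*}\bigl(\colim_VG_V\bigr).
\]
This is invertible by hypothesis. So the second map is inverted by $L'_a$.

\emph{$\Psi$ inverts $G\to L_bG$ for every $G$.} The map $L_aG\to L_aL_bG$ lies in $\CP_a$ and is inverted by $L_{ab}$. By Proposition~\ref{prop:pres}(ii), for each $U$ it is a local equivalence of functors
\[
(D/g^*U)^\op\to(\X/f^*U)_{\le n}.
\]
(Sheafification with values in $\X/f^*U$ is lex, so it restricts to sheafification with values in the $n$-truncated objects.) By Proposition~\ref{prop:sheaf}, composition with $f_{U*}$ gives a local equivalence with values in $(\Z/U)_{\le n}$. So the image of our map under $R$ is inverted by $L'_{ab}$, and hence by $L'$.

It follows that $\Psi$ inverts $G\to L_bL_cL_aG$ for every $n$-truncated $G$. By Lemma~\ref{lem:alt} it inverts $F\to LF$. Since $F$ lies in $\CP_a$ and $RLF$ lies in $\cm g\id$, that is the assertion.
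\end{proof}

\begin{prop}\label{prop:bc}
If $f$ is $n$-finitary, then for every $g$ the comma square satisfies base change in degree $n$, and $q$ is $n$-finitary.
\end{prop}

\begin{proof}
Let $F\in\X_{\le n}$. Because $p_0$ is right adjoint to the projection $K\to B$, the left Kan extension of $F$ along $p_0$ is the presheaf $\widetilde F(A,U,W)=F(A)$. This lies in $\CP_a$, and we have $p^*F=L\widetilde F$ and $R\widetilde F=\widetilde{f_*F}$. Lemma~\ref{lem:key} gives an equivalence
\begin{equation}\label{eq:upper}
p'^*f_*F=L'R\widetilde F\longrightarrow RL\widetilde F=f'_*p^*F .
\end{equation}
Its transpose $f_*F\to p'_*f'_*p^*F=f_*p_*p^*F$ is found by evaluating at the objects $(U,1,1)$, and it is $f_*$ applied to the unit. So \eqref{eq:upper} is the mate of the square $p'f'=fp$.

The identity of $\Z$ is a fibration. By Lemma~\ref{lem:chev}, the mate $g^*\to q'_*p'^*$ is invertible, and $q'_*$ is the inverse image of the comparison $\Y\to\cm g\id$. Mates are compatible with pasting, so the mate of \eqref{eq:comma} is the composite of equivalences
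\[
g^*f_*F\to q'_*p'^*f_*F\to q'_*f'_*p^*F=q_*p^*F .
\]

A filtered colimit in $\cm gf_{\le n}$ is obtained by applying $L$ to the colimit in $\CP_a$. There $R$ is finitary, so Lemma~\ref{lem:key} shows that $f'_*$ is finitary on $n$-truncated objects. As $q'_*$ is an inverse image, the same holds for $q_*=q'_*f'_*$. For $W\in\Y$, the morphism $q_W$ is the comma projection for $f$ and $\Y/W\to\Z$, so the argument applies to it too.
\end{proof}

\begin{cor}\label{cor:fib}
Let $f$ be $n$-finitary.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is a fibration, then it is $n$-proper.
\item The pullback square of $f$ along any opfibration satisfies base change in degree $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:bc} and Lemma~\ref{lem:chev} give (ii). They also show that every pullback square of an $n$-finitary fibration satisfies base change in degree $n$.

For (i) it remains to see that each $f_\Y$ is again an $n$-finitary fibration. It is a fibration, and $f_{\Y*}\simeq q_*\rho^*$ is finitary on $n$-truncated objects. The same holds with $\Y/W$ in place of $\Y$.
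\end{proof}

\begin{thm}\label{thm:main}
For a geometric morphism $f\colon\X\to\Z$ and $0\le n\le\infty$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $f$ is $n$-finitary.
\item For every $g\colon\Y\to\Z$, the comma square \eqref{eq:comma} satisfies base change in degree $n$, and $q$ is $n$-proper.
\item The projection $\cm\id f\to\Z$ is $n$-proper.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Proposition~\ref{prop:bc} gives base change, and shows that the fibration $q$ is $n$-finitary. By Corollary~\ref{cor:fib} it is $n$-proper. This proves (ii), of which (iii) is a special case.

Assume (iii), and write $f=qi$ with $i\colon\X\to\cm\id f$. The identity is an opfibration, so $i_*$ is an inverse image by Lemma~\ref{lem:chev}(ii). By Remark~\ref{rem:fin}, both $i$ and $q$ are $n$-finitary, and hence so is $f$.
\end{proof}

We turn to lax descent. A lax descent datum should be a sheaf $F$ on $\X$ with a coherent choice of maps $x^*F\to x'^*F$, one for each 2-cell $fx\Rightarrow fx'$. We make this precise as follows, using a larger universe to form functor categories.

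Consider the category whose objects are pairs $(\E,z\colon\E\to\Z)$, and whose morphisms $(\E,z)\to(\E',z')$ are pairs $(h\colon\E'\to\E,\ zh\Rightarrow z')$. It is the cocartesian fibration classified by $\Geom(-,\Z)$. Composition with $f$ gives a functor into it from $(\Topos/\X)^\op$. Factor that functor as an essentially surjective functor
\[
j\colon(\Topos/\X)^\op\to\CG
\]
followed by a fully faithful one.

A sheaf $F\in\X$ defines a functor $F^\sharp(\E,x)=\Gamma(\E,x^*F)$ on $(\Topos/\X)^\op$. This is represented by $\X/F$, and $F\mapsto F^\sharp$ is fully faithful \cite[\S6.3.5]{HTT}.

\begin{defn}
A \textbf{lax descent datum} for $f$, in degree $n$, is a functor $M\colon\CG\to\CS$ such that $j^*M\simeq F^\sharp$ for some $F\in\X_{\le n}$. These form a category $\LDesc_n(f)$. The comparison functor $Q\colon\Z_{\le n}\to\LDesc_n(f)$ is given by $QG(\E,x)=\Gamma(\E,x^*f^*G)$.
\end{defn}

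Comma toposes and their iterates represent 2-cells and composable strings of them. So, for ordinary toposes and $n=0$, the Yoneda lemma identifies this with the usual notion.

\begin{thm}\label{thm:descent}
Let $f$ be $n$-finitary. Then $\LDesc_n(f)$ is the category of coalgebras for the comonad $f^*f_*$ on $\X_{\le n}$, and $Q$ is the Eilenberg--Moore comparison functor. In particular, for finite $n$, $Q$ is an equivalence iff $f^*$ is conservative on $\Z_{\le n}$.
\end{thm}

\begin{proof}
The category $(\E,x)\downarrow j$ is the opposite of $\Topos/\cm{fx}f$, so it has an initial object. Hence $j^*$ has a right adjoint $j_*$, computed by evaluation at that object. The functor $j^*$ is conservative and preserves limits, so it is comonadic by the Barr--Beck theorem \cite[4.7.3.5]{HA}.

For $F\in\X_{\le n}$, Theorem~\ref{thm:main} with $g=fx$ gives
\[
(j_*F^\sharp)(\E,x)=\Gamma\bigl(\cm{fx}f,p^*F\bigr)=\Gamma(\E,q_*p^*F)\simeq\Gamma(\E,x^*f^*f_*F).
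\]
That is, the canonical map $Qf_*F\to j_*F^\sharp$ is an equivalence. So the comonad $j^*j_*$ preserves the full subcategory $\X_{\le n}$, and $\LDesc_n(f)$ is the category of coalgebras for its restriction. The functor $Q$ induces a map of comonads from $f^*f_*$ to that restriction, and we have just seen that this map is invertible.

For finite $n$, totalizations in $\Z_{\le n}$ and $\X_{\le n}$ are finite limits, so $f^*$ preserves them. The last claim then follows from the Barr--Beck theorem.
\end{proof}

These results specialize as follows.
\begin{enumerate}[label=(\roman*)]
\item For 1-localic toposes and $n=0$, they are the theorems of Moerdijk and Vermeulen.

\item Let $f$ be a coherent morphism of bounded coherent toposes. Sections over a coherent object commute with filtered colimits of $n$-truncated objects, for finite $n$ \cite[A.2.3.1]{SAG}. The truncated coherent objects generate, and $f^*$ preserves them. So $f$ is $n$-finitary for every finite $n$. We obtain the base change theorem of \cite{BGH}, now with $\Y$ and $g$ arbitrary. Theorem~\ref{thm:descent} says that if $f^*$ is conservative on truncated objects, then $f$ is of effective lax descent in every finite degree. This is the higher form of Pitts's conjecture.

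\item For $\Z=\CS$ the comma topos is the product. We recover the result of \cite{MW} that $\X\to\CS$ is proper iff the global sections functor is finitary.

\item \emph{A functor $\Phi\colon\X\to\Y$ between toposes is lex and finitary iff it has the form $q_*p^*$ with $q$ proper.} This is an analogue of the Hofmann--Mislove theorem. One direction is Remark~\ref{rem:fin}(iv). For the other, let $\Z$ be the Artin gluing of $\Phi$, whose objects are the triples $(F\in\X,\,G\in\Y,\,G\to\Phi F)$; it is a topos by \cite[A.8.15]{HA}. Let $f^*$ and $g^*$ be its two projections. Then $f_*F=(F,\Phi F,\id)$, so $f_*$ is finitary and $g^*f_*=\Phi$. Now apply Theorem~\ref{thm:main}.
\end{enumerate}

\section{The double exponential of the object classifier}\label{sec:double}

Let $\Ob$ be the object classifier, so that $\Geom(\E,\Ob)\simeq\E$. Among presheaves of spaces on $\Topos$, the exponential $\Ob^\X$ is $\E\mapsto(\X\otimes\E)^\simeq$, where $(-)^\simeq$ denotes the core of a category. It is representable only when $\X$ is exponentiable \cite{JJ,AL}. We show that exponentiating a second time always gives a topos. Its points are the finitary functors on $\X$, just as the points of the symmetric topos~\cite{BC} are the cocontinuous ones.

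\begin{thm}\label{thm:double}
For toposes $\X$ and $\T$, the space of maps of presheaves $\T\times\Ob^\X\to\Ob$ is equivalent, naturally in $\T$, to the space of finitary functors $\X\to\T$. The presheaf $\Ob^{\Ob^\X}$ is represented by a topos.
\end{thm}

\begin{proof}
For presentable $\A$, let $\mathsf N(\A)$ be the space of transformations $(\A\otimes\E)^\simeq\to\E^\simeq$, natural in the topos $\E$ over $\T$. Let $\mathsf N^+(\A)$ be the space of natural families of functors $\A\otimes\E\to\E$. We have to compute $\mathsf N(\X)$.

An element $\tau\in\mathsf N(\A)$ is given only on equivalences. Following \cite{HV}, we make it act on all morphisms by using the cocomma topos $\Fun([1],\E)$ and its iterates $\Fun([m],\E)$. We have $\A\otimes\Fun([m],\E)\simeq\Fun([m],\A\otimes\E)$. So the components of $\tau$ at these toposes form a map of complete Segal spaces, that is, a functor $\tau^+_\E\colon\A\otimes\E\to\E$. This is natural in $\E$. The operation $\tau\mapsto\tau^+$ is a section of $\mathsf N^+(\A)\to\mathsf N(\A)$, and it is natural in $\A$.

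Choose an uncountable regular $\kappa$ such that $\X$ is $\kappa$-compactly generated. Let $C$ consist of the $\kappa$-compact objects, and let $k\colon\Ind(C)\to\X$ be as in Proposition~\ref{prop:sheaf}. Each $k\otimes\E$ has a fully faithful right adjoint, so it is a localization. Hence $\mathsf N^+(\X)\to\mathsf N^+(\Ind(C))$ is a monomorphism of spaces. Its retract $\mathsf N(\X)\to\mathsf N(\Ind(C))$ is then a monomorphism too. The image consists of those $\tau$ such that
\begin{center}
$(*)$\quad for every $\E$, the functor $\tau^+_\E$ inverts the maps that $k\otimes\E$ inverts.
\end{center}

Now $\Ind(C)\otimes\E\simeq\Lex(C^\op,\E)\simeq\Geom(\E,\Fun(C,\CS))$. By the Yoneda lemma, $\mathsf N(\Ind(C))$ is the core of the product topos $\Fun(C,\CS)\otimes\T\simeq\Fun(C,\T)$. If $\tau$ corresponds to $\varphi\colon C\to\T$, and $e\colon\E\to\T$ is the structure morphism, then
\[
\tau^+_\E(F)=\int^{c\in C}F(c)\times e^*\varphi(c).
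\]
Let $\widehat\varphi\colon\Ind(C)\to\T$ be the finitary extension of $\varphi$, and choose a presentation of $\E$. By \eqref{eq:coend}, $\tau^+_\E$ is composition with $\widehat\varphi$, followed by sheafification and then by the functor $\T\otimes\E\to\E$ induced by $e^*$.

Suppose $\widehat\varphi=\Phi k$ with $\Phi$ finitary. If $k\otimes\E$ inverts $F\to F'$, then $kF\to kF'$ is a local equivalence. By Proposition~\ref{prop:sheaf} so is $\Phi kF\to\Phi kF'$, and $(*)$ holds.

Conversely, assume $(*)$, and apply it to $\E=\T$ and constant $F$. It shows that $\widehat\varphi$ inverts the maps that $k$ inverts. So $\widehat\varphi=\Phi k$ for an essentially unique $\Phi$. This $\Phi$ is finitary, because $k$ preserves colimits and has a section. The first assertion is proved.

It remains to classify finitary functors. We claim that $\varphi$ extends to a finitary functor on $\X$ iff it preserves the colimits of diagrams in $C$ indexed by $\kappa$-small directed posets. Necessity is clear. For sufficiency, let $\Phi$ be the extension of $\varphi$ that preserves $\kappa$-filtered colimits. A diagram in $\X$ indexed by a $\kappa$-small poset is a $\kappa$-filtered colimit of such diagrams in $C$. So $\Phi$ preserves all $\kappa$-small directed colimits. Every directed poset is the $\kappa$-filtered union of its $\kappa$-small directed subsets, so $\Phi$ is finitary.

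Functors $C\to\T$ are classified by the presheaves on the free lex category generated by $C$. The condition in the claim asks that the classifying morphism invert a fixed set of maps. Such a condition defines a subtopos \cite[6.2.1.2]{HTT}, and this subtopos represents $\Ob^{\Ob^\X}$.
\end{proof}

\begin{rem}
The proofs of Lemma~\ref{lem:alt}, Proposition~\ref{prop:sheaf} and Theorem~\ref{thm:double} apply unchanged to ordinary categories, with sets in place of spaces. So the theorem also holds for ordinary Grothendieck toposes, using presheaves of groupoids on their $(2,1)$-category.
\end{rem}

\section{Concluding thoughts}

Coherence entered the earlier higher base change theorems as a way of controlling filtered colimits, and the results above show that this control is all that is needed. On a presentation of the comma topos, base change is immediate. Passing to the topos itself means imposing three sheaf conditions, and a finitary direct image is compatible with each of them. The Chevalley criterion then separates properness into two parts of different kinds: an ordinary preservation property of $f_*$, and a lifting property for specializations. Together these suffice, by Corollary~\ref{cor:fib}.

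Two limitations should be stated. For $n=\infty$, Theorem~\ref{thm:descent} reduces effective lax descent to the comonadicity of $f^*$, and we have not decided whether conservativity is enough there. Also, Lemma~\ref{lem:alt} uses ordinals, so our arguments do not have the independence of the base topos achieved in \cite{HV,Vic}. A proof of Proposition~\ref{prop:sheaf} valid in any elementary topos with a natural numbers object would be the main step towards Theorem~\ref{thm:double} over such a base.

\section{Acknowledgements}

Besides the debts noted in the text, the strategy of commuting a direct image past a transfinite construction of sheafification has a close precedent in the treatment of proper morphisms in \cite{MW}.

\end{document}
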